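\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\bQ}{\mathsf{Q}}
\newcommand{\hQ}{\widehat{\mathsf{Q}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{The quantum limit shape and its classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}

In \cite{O}, Okounkov attached a noncommutative curve to a random stepped surface. Here we write down the equations of this curve and find what becomes of it as the mesh goes to zero.

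Let $\Omega$ be a domain in the triangular lattice, and weight its tilings by rhombi by $q^{\textup{volume}}$. Correlations are then given by minors of the inverse of a weighted adjacency matrix $\bK$, see \cite{Kas}. Okounkov extends $\bK$ to an endomorphism of a graded module over a quantum polynomial ring $\bA$ in three variables. Its kernel $\bQ$ is the \emph{quantum limit shape}. The column of $\bK^{-1}$ indexed by a white triangle $w$ lies in a slightly larger module $\bQ^w$, whose relations yield additional difference equations for $\bK^{-1}$.

\subsection{}

The main result of \cite{O}, Theorem 1 there, gives the resolutions
\begin{gather}
0\to \bA(-2)^D \xrightarrow{\ R\ } \bA(-1)^D\to \bQ\to 0\,, \label{res}\\
0\to \bA(-2)^D \to \bA\oplus\bA(-1)^{D-1}\to \bQ^w\to 0\,. \label{resw}
\end{gather}
It assumes that $\Omega$ is a simply connected polygon with $3D$ sides whose slopes repeat cyclically, and that $q$ is generic. It holds in a certain stable range of degrees. The proof deforms from $q=1$, so it gives neither the matrix $R$ nor the excluded values of $q$.

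The name of $\bQ$ comes from a further statement, announced in Section 3.3 of \cite{O}. When the mesh and $\log q$ go to zero at the same rate, the limits of $\bQ$ should be sheaves on the ordinary plane supported on the curve $Q$ of Kenyon and Okounkov \cite{KO}, which describes the classical limit shape. The proof was deferred to a paper by Krichever and Okounkov which, as far as we know, has not appeared.

\subsection{}

We first remove the hypotheses on $\Omega$ and $q$. Theorem \ref{T1} gives a formula for $R$ for every domain, with any angles and any number of holes. It holds whenever $\det\bK\ne0$, and this condition is necessary. The cokernel of $R$ surjects onto $\bQ$ in all degrees and equals $\bQ$ precisely in the stable range. For the polygons of \cite{O}, we obtain \eqref{res} for all $q>0$ and \eqref{resw} for all positive $q\ne1$.

\subsection{}

Next we compute the determinant of $R$. Each lattice vertex $c$ carries a linear form $\ell_c$ on $\bP^2$. Theorem \ref{T2} says that, up to a constant factor,
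$$
\det R(p)=\left\langle \prod_{\textup{rhombi}}\ell_{\textup{white tip}}(p)\Big/\prod_{c\in V}\ell_c(p)\right\rangle ,
$$
where the average is over tilings and $V$ is an explicit set of vertices. The formula is exact for finite $\Omega$. It makes the noncommutative curve accessible to the law of large numbers.

\subsection{}

We then prove the announced statement, for simply connected polygons with arbitrary angles. By Theorem \ref{T3}, $\det R$ converges to a form of degree $D$, which is the equation of $Q$ times real linear factors. There are no such factors when $\deg Q=D$. By Theorem \ref{T4}, the matrices $R$ themselves stay bounded in suitable bases. Thus the limit sheaves still have a resolution \eqref{res}, and the compactification foreseen in \cite{O} is not needed.

Finally, Theorem \ref{T5} identifies the limit sheaf for cyclic polygons in general position. It is $\nu_*\cO_{\bP^1}(-1)$, where $\nu:\bP^1\to Q$ is the normalization.

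\subsection{}

Modules of the form \eqref{res} and their Hecke modifications were studied further by Okounkov and Rains \cite{OR}, who already use the commutative determinant of a presentation matrix; see also \cite{Ra}. For $q=1$, polygonal limit shapes are analyzed in \cite{ADPZ}, and Huang \cite{Hu} has found the asymptotics of $\bK^{-1}$ by steepest descent.

Theorem \ref{T2} may be viewed as a two-variable relative of Nekrasov's equations \cite{Nek,BGG,GH}. The inversion formula of Lemma \ref{Linv} is of Herglotz--Petrovsky type, compare \cite{ABG,He}. Lemma \ref{Lsort} is an instance of Skandera's inequalities \cite{Sk}, and we prove it by the usual double dimer argument, see \cite{Lam}.

\section{The quantum limit shape}

\subsection{}

Indices $k$ are taken modulo $3$, and $|a|$ denotes the sum of the coordinates of a vector $a$. Fix $t^{1/2}\in\C^*$ and set
$$
q=t^3\,,\qquad \lambda_k(a)=t^{a_{k+1}-a_{k+2}}\,,\quad a\in\Z^3\,.
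$$
Let $\bT$ be the algebra with basis $x^a$ and product $x^ax^b=\prod_k\lambda_k(a)^{b_k/2}\,x^{a+b}$. Let $\bA$ be the subalgebra generated by $x_k=x^{e_k}$. Then $x^ax_k=\lambda_k(a)\,x_kx^a$. Put
$$
\ell=x_1+x_2+x_3\,,\qquad \ell_a=x^a\ell x^{-a}=\sum_k\lambda_k(a)\,x_k\,.
$$
For $p\in\C^3$, we write $\ell_a(p)=\sum\lambda_k(a)p_k$.

In the notation of \cite{O}, we have taken $q_{12}=q_{23}=q_{31}=t$. Other choices with the same product $q$ are twists of this one by a diagonal automorphism, which does not affect the shape of resolutions.

\subsection{}

Points $b,w,c\in\Z^3$ with $|b|=0$, $|w|=1$, $|c|=2$ label the black triangles, white triangles, and vertices of the triangular lattice. The vertices of $w$ are $w+e_k$, and those of $b$ are $b+e_i+e_j$, $i\ne j$.

The triangles $b$ and $w=b+e_k$ form a rhombus of \emph{type} $k$. Its acute vertex $2w-b$ is its \emph{white tip}. We say that the common edge of $b$ and $w$ has \emph{direction} $k$. Along a lattice line of direction $k$, the ratio
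\begin{equation}\label{ratio}
\lambda_{k+1}(c)/\lambda_{k+2}(c)=t^{2-3c_k}
\end{equation}
is constant.

\subsection{}

A \emph{domain} $\Omega$ is a connected union of finitely many, and at least two, triangles, bounded by disjoint simple closed curves. A \emph{polygon} is a simply connected domain. A polygon is \emph{cyclic} if its slopes follow each other as they do around a hexagon, that is, if all its angles are $2\pi/3$ or $5\pi/3$.

Let $B$ and $W$ be the sets of black and white triangles of $\Omega$. A boundary edge takes the color of the triangle of $\Omega$ that it bounds. Let $V$ be the set of lattice vertices of $\Omega$ that lie on no black boundary edge. When $|B|=|W|$, we set
$$
D=|W|-|V|\,.
$$
If $\Omega$ has $n_j$ corners with interior angle $j\pi/3$, then
\begin{equation}\label{deg}
3D=n_2+n_5+2n_4-n_1\,.
\end{equation}
Indeed, $3D=\sum_c\big(2W_c-B_c-3[c\in V]\big)$, where $W_c$ and $B_c$ count the white and black triangles of $\Omega$ at $c$. The summand equals $-1,1,0,2,1,0$ when there are $1,\dots,6$ triangles at $c$. In particular, a cyclic polygon has $3D$ sides.

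\subsection{The module $M$}

\subsubsection{}

Let $M_0$ and $M_1$ be spanned by the monomials indexed by $B$ and $W$. Define $\bA_1\otimes M_0\to M_1$ by multiplying in $\bT$ and discarding monomials outside $W$. Let $M$ be the quotient of $\bA\otimes M_0$ by the submodule generated by the kernel of this map.

\begin{Lemma}\label{LM2}
$M_2$ has the basis $x^c$, $c\in V$.
\end{Lemma}

\begin{proof}
In multidegree $c$ there is one generator $x_k\otimes x^{c-e_k}$ for each white triangle of $\Omega$ at $c$. Each black triangle $c-e_i-e_j$ of $\Omega$ gives one relation, coming from the commutation of $x_i$ and $x_j$. It identifies the generators on its two sides as in $\bT$, an absent generator being read as zero. So the component is one-dimensional for $c\in V$ and zero otherwise.
\end{proof}

\subsubsection{}

The module $M$ is $\Z^3$-graded. Let $\Lambda_k$ act in multidegree $a$ by $\lambda_k(a)$. The rule $m\,x_k=x_k\Lambda_km$ makes $M$ a bimodule. We define
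$$
\bK m=m\,\ell\,,\qquad \bQ=\ker\bK\,,\qquad \bQ^w=\ker\big(\bK\text{ on }M/\bA x^w\big)\,,
$$
and write $\bK_d$ for the restriction of $\bK$ to $M_d$.

The map $\bK_0$ is the Kasteleyn matrix, and it gives the rhombus $(b,b+e_k)$ the weight $\lambda_k(b)^{1/2}$. For a polygon and $t>0$, the terms of $\det\bK_0$ have a common sign and are proportional to $q^{\textup{volume}}$, see \cite{Kas,O}.

\subsubsection{}\label{sstable}

In \cite{O}, the module $M$ is a monomial subquotient of $\bT$ with the same $M_0$ and $M_1$. It is used up to the first positive degree in which its resolution has a generator. In that range, its nonnegative part is generated in degree $0$ with linear relations, so it agrees with our $M$, and its Hilbert function is quadratic.

We keep only the last property. A number $d$ is in the \emph{stable range} if $\dim M_j$, $0\le j\le d+1$, is a polynomial in $j$ of degree at most $2$.

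\section{The structure of $\bQ$}

\subsection{}

Let $\bH:M_0\to M_2$ be right multiplication by
\begin{equation}\label{quad}
\sum_k x_k^2+(t^2+t^{-1})\sum_k x_kx_{k+1}\,,
\end{equation}
and set
$$
E=\ker\bH\,,\qquad \Phi_k=\Lambda_k^2\,\bK_0\,\Lambda_k^{-1}\,,\qquad R_k=\Phi_k|_E\,.
$$

\begin{Theorem}\label{T1}
Let $\Omega$ be any domain with $|B|=|W|$, and let $q\ne0$. If $\det\bK_0=0$, then $\bQ_0\ne0$ and \eqref{res} fails. If $\det\bK_0\ne0$, then the following holds.

\textup{(a)} Each $R_k$ is an isomorphism $E\to\bQ_1$ of $D$-dimensional spaces. The map $R=\sum x_k\otimes R_k$ is injective, so it defines an exact sequence
$$
0\to\bA(-2)\otimes E\xrightarrow{\ R\ }\bA(-1)\otimes\bQ_1\to\hQ\to0\,.
$$
Multiplication induces a surjection $\hQ\to\bQ$. It is bijective in degrees $\le d$ if and only if $d$ is in the stable range.

\textup{(b)} Suppose $q$ is not a root of unity, and let $w\in W$. Suppose that $\Omega$ has no black acute corner, or that two tilings cover $w$ by different rhombi. Then there is a module $\hQ^w$ with a resolution of the form \eqref{resw} that surjects onto $\bQ^w$. The surjection is bijective in degree $d$ if $d$ is in the stable range and the map $\bA_d\to M_{d+1}$, $f\mapsto fx^w$, is injective.
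\end{Theorem}

The last condition says that $w$ is far enough from the black boundary. For $q=1$, the resolution \eqref{resw} fails, as noted in \cite{O}.

\subsection{}

The proof rests on the fact that \eqref{quad} factors in three ways.

\begin{Lemma}\label{Lkey}
We have $\bK_1\Phi_k=\Lambda_k\bH$ for each $k$, and $\sum_k x_k\Phi_k=\bH$.
\end{Lemma}

\begin{proof}
The operator $\Lambda_k^{\pm1}\bK\Lambda_k^{\mp1}$ is right multiplication by $\ell_{\mp e_k}$. Hence $\Lambda_k^{-1}\bK_1\Phi_k$ is right multiplication by $\ell_{-e_k}\ell_{e_k}$. Using $x_{k+1}x_k=t\,x_kx_{k+1}$, we find that
$$
\ell_{-e_3}\ell_{e_3}=(tx_1+t^{-1}x_2+x_3)(t^{-1}x_1+tx_2+x_3)
$$
equals \eqref{quad}. The other two cases follow by cyclic symmetry.

Similarly, $\sum x_k\Phi_k$ is right multiplication by $\sum\ell_{-e_k}x_k$. Its mixed terms are $t^{-1}x_kx_{k+1}+t\,x_{k+1}x_k$, so it also equals \eqref{quad}.
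\end{proof}

\subsection{}

Assume $\bK_0$ is invertible. Then $M_{d+1}=\bA_d\bK M_0=\bK M_d$ for all $d\ge0$, and so
\begin{equation}\label{dimQ}
\dim\bQ_d=\dim M_d-\dim M_{d+1}\,.
\end{equation}
In particular, $\dim\bQ_1=D$ by Lemma \ref{LM2}. Each $\Phi_k$ is invertible. By Lemma \ref{Lkey}, it takes $E$ onto $\bQ_1$, and $\sum x_kR_k=0$ as a map $E\to\bQ_2$.

Since $R_3$ is invertible, the terms of top degree in $x_3$ show that $R$ is injective. Thus $\dim\hQ_d=Dd$, and we have a map $\hQ\to\bQ$.

\begin{Lemma}
$\bQ$ is generated by $\bQ_1$.
\end{Lemma}

\begin{proof}
Write $\Tor_i$ for $\Tor_i^\bA(\C,\,\cdot\,)$. The space $\Tor_1M$ lies in degree $1$. Since $\bA$ is Koszul, $\Tor_2(M/M_{\ge1})$ lies in degree $2$. So $\Tor_1M_{\ge1}$ lies in degrees $\le2$. The exact sequence
$$
0\to\bQ\to M\xrightarrow{\ \bK\ }M_{\ge1}(1)\to0
$$
now shows that $\Tor_0\bQ$ lies in degrees $\le1$. Finally, $\bQ_0=0$.
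\end{proof}

So $\hQ\to\bQ$ is onto. By \eqref{dimQ}, it is bijective in degrees $\le d$ exactly when $\dim M_j=\dim M_0-D\binom j2$ for $j\le d+1$. This proves (a).

\subsection{}

For (b), put $g=\bK_0^{-1}x^w$ and $\psi_w=\ell_wg-x^w$. Since $\ell_wx^w=x^w\ell$, we have $\psi_w\in\bQ_1$.

\begin{Lemma}
Under the hypotheses of \textup{(b)}, $\psi_w\ne0$.
\end{Lemma}

\begin{proof}
Suppose $\ell_wg=x^w=\bK g$. Some neighbor of $w$, say $w-e_3$, lies in $\supp g$. Let
$$
C=\{b\in\supp g:\ b_1\ge w_1,\ b_2\ge w_2\}\,.
$$
Take $b\in C$, and let $u\in W$ be $b+e_1$ or $b+e_2$. Then $a=u-w$ has $a_3<0$. The coefficients $y_k$ of $x^u$ in $\lambda_k(w)x_kg$ are not all zero, and they satisfy
$$
\sum y_k=\sum\lambda_k(a)\,y_k=0\,.
$$
Since $\lambda_2(a)/\lambda_1(a)=q^{a_3}\ne1$, we get $y_3\ne0$. Hence $u-e_3\in C$.

Thus all neighbors of $C$ in $W$ lie in $C+e_3$. An element of $C$ with least third coordinate then has only one neighbor, so it is a black acute corner. Also, every tiling matches $C$ bijectively with $C+e_3$. Summing third coordinates shows that it matches each $b\in C$ with $b+e_3$. In particular, it matches $w-e_3$ with $w$. So both alternatives in (b) fail.
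\end{proof}

Define $\hQ^w$ by adjoining to $\hQ$ a generator $g$ of degree $0$ and the relation $\ell_wg=\psi_w$. The presentation matrix is block triangular, hence injective. Since $\psi_w\ne0$, the new relation cancels one generator of degree $1$, which leaves \eqref{resw}.

If $m\in M$ and $\bK m=fx^w$, then $m-fg\in\bQ$. So $\hQ^w\to\bQ^w$ is onto. Under the last hypothesis of (b), formula \eqref{dimQ} for $M/\bA x^w$ gives $\dim\bQ^w_d=Dd+d+1=\dim\hQ^w_d$. This proves Theorem \ref{T1}.

\section{The determinant of $R$}

\subsection{}

For a tiling $S$, define
$$
\chi_S(p)=\prod_{(b,w)\in S}\ell_{2w-b}(p)\Big/\prod_{c\in V}\ell_c(p)\,.
$$
Let $\langle\,\cdot\,\rangle$ be the normalized average in which each tiling is weighted by its term in $\det\bK_0$. Write $R(p)=\sum p_kR_k$.

\begin{Theorem}\label{T2}
For any domain with $\bK_0$ invertible, $P_\Omega(p)=\langle\chi_S(p)\rangle$ is a polynomial of degree $D$. It is a nonzero constant multiple of $\det R(p)$.
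\end{Theorem}

\begin{proof}
The matrix $\Phi(p)=\sum p_k\Phi_k$ has entries $\bK_{wb}\,\ell_{2w-b}(p)$. Therefore
$$
\det\Phi(p)=\det\bK_0\cdot P_\Omega(p)\prod_{c\in V}\ell_c(p)\,.
$$
On the other hand, $\Phi(p)$ restricts to $R(p):E\to\bQ_1$. The maps $\bH$ and $\bK_1$ identify $M_0/E$ and $M_1/\bQ_1$ with $M_2$. By Lemma \ref{Lkey}, the map induced on these quotients is $\sum p_k\Lambda_k$. Its determinant is $\prod_{c\in V}\ell_c(p)$.
\end{proof}

For example, the unit hexagon has two tilings. Their white tips are the two triples of alternating corners. The weighted sum of the two resulting cubics is divisible by the form $\ell_c$ of the center, and the quotient is the conic $P_\Omega$.

\subsection{}

The function $\chi_S$ can be written in terms of rhombi of a single type. Set
$$
m(c)=[c-e_1\in W]+[c-e_2\in W]-[c-e_1-e_2\in B]-[c\in V]\,.
$$
This number vanishes when $\Omega$ contains six, or three consecutive, triangles at $c$. So $m$ is supported on the corners of $\Omega$.

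\begin{Lemma}\label{Lchi}
Let $t>0$. Let $S_3$ be the union of the rhombi of type $3$ in $S$, drawn in the coordinates $Y_k=\lambda_k/\lambda_3$. For $p\in\R_{>0}^3$,
$$
\chi_S(p)=\prod_c\ell_c(p)^{m(c)}\,\exp\int_{S_3}\frac{p_1p_2\,dY_1dY_2}{(p_1Y_1+p_2Y_2+p_3)^2}\,.
$$
\end{Lemma}

\begin{proof}
Count the rhombi that cover $c-e_1$, $c-e_2$, and $c-e_1-e_2$, with signs $+,+,-$. This shows that $m(c)+[c\in V]$ is the number of white tips of types $1$ and $2$ at $c$, plus the number of obtuse vertices of type $3$, minus the number of black tips of type $3$. So the exponent of $\ell_c$ in $\chi_S$ is $m(c)$, plus the number of acute vertices of type $3$ at $c$, minus the number of obtuse ones.

By \eqref{ratio}, a rhombus of type $3$ is a coordinate rectangle in the $Y$-plane. Its acute vertices are the upper left and lower right ones. The logarithm of its contribution is thus the integral of $-\partial_{Y_1}\partial_{Y_2}\log(p_1Y_1+p_2Y_2+p_3)$ over the rectangle.
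\end{proof}

\section{The classical limit}

\subsection{}

From now on, $\Omega_N$ is a sequence of tileable polygons. We assume that the corners of $\Omega_N/N$ converge to those of a simple polygon $\Omega_\infty$ with the same number of corners, lying in the plane $\{y\in\R^3:|y|=0\}$. We take $t^{1/2}>0$ with
$$
N\log t\to\tau\ne0\,.
$$
Put $X_k(y)=e^{\tau(y_{k+1}-y_{k+2})}$. This embeds the $y$-plane into the projective plane that parametrizes the real lines
$$
L_X=\Big\{p:\sum X_kp_k=0\Big\}\subset\bP^2\,.
$$

\subsection{}

We use the law of large numbers of \cite{CKP} in the following form; see also \cite{DS} and, for the weights, \cite{KO,MPT}. Let $\partial_k$ be the derivative along $e_{k+1}-e_{k+2}$. The rescaled height function converges uniformly, in probability, to the maximizer $h$ of
\begin{equation}\label{var}
\sum_k\int_{\Omega_\infty}\Big(-\int_0^{\rho_k}\log(2\sin\pi s)\,ds+\tfrac12\,\rho_k\log X_k\Big)\,dy_1dy_2\,,
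\qquad \rho_k=\tfrac13+\partial_kh\,,
\end{equation}
among Lipschitz functions with the given boundary values and all $\rho_k\ge0$. Hence the indicator of the rhombi of type $k$ converges weakly, in probability, to $\rho_k$. We view $\rho_k$ as a function of $X$, extended by zero outside $\Omega_\infty$.

The \emph{liquid region} is the open set where all $\rho_k$ are continuous and positive. There, let $\zeta_1+\zeta_2+\zeta_3=0$ be the sides of the triangle with angles $\arg(-\zeta_{k+1}/\zeta_{k+2})=\pi\rho_k$, and put
$$
p(X)=(\zeta_1/X_1:\zeta_2/X_2:\zeta_3/X_3)\in L_X\,.
$$
The curve $Q$ of \cite{KO} is the Zariski closure of these points and their complex conjugates.

\begin{Theorem}\label{T3}
The polynomials $P_{\Omega_N}$ converge to a real form $P$ of degree $D$ with $P(0,0,1)\ne0$. For real $X$ outside an algebraic curve, one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] all zeros of $P$ on $L_X$ are real, and $\rho_k\in\{0,1\}$ near $X$;
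\item[\textup{(ii)}] $X$ is liquid, the only nonreal zeros of $P$ on $L_X$ are $p(X)$ and $\overline{p(X)}$, and they are simple.
\end{enumerate}
The form $P$ is the reduced equation of $Q$ times a product of real linear forms. In particular, it is the equation of $Q$ if $\deg Q=D$.
\end{Theorem}

\subsection{}

For positive $p$, the functions $\chi_S(p)$ are uniformly bounded by Lemma \ref{Lchi}. So $P_{\Omega_N}(p)$ converges to the number $P(p)$ given by
\begin{equation}\label{Pexp}
f(p):=\frac{P(p)}{\prod_c\ell_c(p)^{m(c)}}=\exp\int\frac{p_1p_2\,\rho_3(Y)\,dY_1dY_2}{(p_1Y_1+p_2Y_2+p_3)^2}\,.
\end{equation}
Here $c$ runs over the corners of $\Omega_\infty$, we write $\ell_c(p)=\sum X_k(c)p_k$, and $Y_k=X_k/X_3$. By Theorem \ref{T2}, $P$ is a form of degree $D$ and the coefficients converge. Note that $f=1$ on the axes $p_1=0$ and $p_2=0$. In particular, $P(0,0,1)\neq0$.

Formula \eqref{Pexp} continues analytically to the convex set of those $p$ for which $p_1Y_1+p_2Y_2+p_3$ has positive real part on $\Omega_\infty$. By homogeneity, it also holds when the imaginary part is positive. It follows that $P$ is \emph{hyperbolic}: for real $p_1,p_2$, all its roots in $p_3$ are real. Each irreducible factor of $P$, taken monic in $p_3$, has the same property and is therefore real.

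\subsection{}

Let $\cU$ be the set of real $X$ such that $X_1X_2X_3\ne0$, the line $L_X$ is transversal to the reduced curve $P=0$, and $X$ lies on no line of a lattice direction through a corner. Write $u_k(p)=p_{k+1}/p_{k+2}$.

\begin{Lemma}\label{Linv}
After a change on a null set, $\rho_k$ is real analytic on $\cU$ and
$$
\pi\rho_k(X)\equiv\sum|\arg(-u_k(p))|\pmod\pi\,.
$$
The sum is over the pairs $\{p,\bar p\}$ of nonreal zeros of $P$ on $L_X$, with multiplicity.
\end{Lemma}

\begin{proof}
By symmetry, we may take $k=3$ and $X_3=1$. For real $s$, put
$$
p^\varepsilon(s)=\big(s,\ 1,\ -sX_1-X_2+\ii\varepsilon(1+|s|)\big)\,.
$$
With $v=Y-X$, integration over the two half-lines gives
$$
\int_\R\frac{ds}{\big(sv_1+v_2+\ii\varepsilon(1+|s|)\big)^2}
=\frac1{v_2+\ii\varepsilon}\Big(\frac1{v_1+\ii\varepsilon}+\frac1{-v_1+\ii\varepsilon}\Big)\,.
$$
The real part is $-2\varepsilon^2(v_1^2+\varepsilon^2)^{-1}(v_2^2+\varepsilon^2)^{-1}$. So, by \eqref{Pexp},
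\begin{equation}\label{Pois}
-\frac1{2\pi^2}\int_\R\log|f(p^\varepsilon(s))|\,\frac{ds}s
\end{equation}
is the convolution of $\rho_3$ with a product of two Poisson kernels. It tends to $\rho_3$ in $L^1$ as $\varepsilon\downarrow0$.

Now fix $X\in\cU$. On each half-line, $f(p^\varepsilon(s))$ is a rational function of $s$, equal to $1$ at $0$ and $\infty$. Its zeros and poles converge to finite nonzero limits. So we may pass to $\varepsilon=0$ under the integral in \eqref{Pois}. Write $f(p^0(s))=\prod(1-s/s_j)^{d_j}$, where $\sum d_j=0$. We have
$$
\textup{p.v.}\int_\R\log|1-s/a|\,\frac{ds}s=\frac{\pi^2}2-\pi|\arg(-a)|\,.
$$
Indeed, the left side is scale invariant, harmonic for nonreal $a$, and equal to $\mp\pi^2/2$ at $a=\pm1$. Hence
$$
2\pi\rho_3(X)=\sum d_j\,|\arg(-s_j)|\,,
$$
which is analytic on $\cU$. The real $s_j$ contribute $\pi\sum_{s_j>0}d_j$. This is an even multiple of $\pi$, because $f(p^0(s))$ has the same sign at $0$ and $+\infty$.
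\end{proof}

\subsection{}

\begin{Lemma}\label{Lmon}
Let a line vary in a small open set of real lines transversal to a reduced plane curve. Let $p^1,\dots,p^r$ be distinct intersection points, none on the coordinate axes. Suppose $\prod_j u_k(p^j)^{d_j}$ is constant, where $d_j\in\Z$. If $p^1$ and $p^2$ lie on the same irreducible component $C$, then $d_1=d_2$.
\end{Lemma}

\begin{proof}
The identity continues analytically to complex lines. Monodromy acts on the intersection points with $C$ by the full symmetric group \cite[Ch.~III, \S1]{ACGH}. A small loop around a general tangent of $C$ transposes two of these points and fixes the points on all other components. A conjugate of this loop exchanges $p^1$ and $p^2$ and fixes all the rest.

It follows that $(u_k(p^1)/u_k(p^2))^{d_1-d_2}=1$. The points $p^1$ and $p^2$ move independently on $C$. Since $C$ is not a line, $u_k$ is not constant on it. So $d_1=d_2$.
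\end{proof}

\subsection{}

We can now finish the proof of Theorem \ref{T3}. On a component of $\cU$ where there are no nonreal zeros, Lemma \ref{Linv} gives (i).

Consider a component with nonreal zeros $p^j,\bar p^j$ of multiplicities $d_j\ge1$, labeled so that $\operatorname{Im}u_3(p^j)<0$. For $k=3$, Lemma \ref{Linv} reads
\begin{equation}\label{prodrho}
e^{2\pi\ii\rho_k}=\prod_j\big(u_k(p^j)/u_k(\bar p^j)\big)^{d_j}\,.
\end{equation}
The factors of $P$ are real, so $p^j$ and $\bar p^j$ lie on the same irreducible component. By Lemma \ref{Lmon}, $\rho_3$ is not constant on any open subset. So our component of $\cU$ lies in $\Omega_\infty$.

Then the $X_k$ are positive, and the three numbers $\operatorname{Im}u_k(p^j)$ have the same sign. Hence \eqref{prodrho} holds for every $k$, and no $\rho_k$ is constant. On a dense open subset we thus have $0<\rho_k<1$. There $h$ is smooth and satisfies the Euler--Lagrange equation of \eqref{var},
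\begin{equation}\label{EL}
\sum_k\partial_k\log\sin\pi\rho_k=3\tau\,.
\end{equation}

The next computation is that of \cite{KO}. Put $z_k=\log(\zeta_k/\zeta_3)$. Equation \eqref{EL} and the identity $\partial_1\rho_2=\partial_2\rho_1$ are the real and imaginary parts of $\partial_1z_1+\partial_2z_2=3\tau$. Since $e^{z_1}+e^{z_2}=-1$, the Jacobian of $\log(p_1/p_3)$ and $\log(p_2/p_3)$ at $p=p(X)$, with respect to $\partial_1,\partial_2$, equals
$$
3\tau\,(3\tau-\partial_1z_1-\partial_2z_2)=0\,.
$$
By \eqref{prodrho}, $p(X)$ is an algebraic function of $X$. So locally it moves on an algebraic curve $C_0$.

The left side of \eqref{prodrho} equals $u_k(p(X))/u_k(\overline{p(X)})$. Apply Lemma \ref{Lmon} to the union of $C_0$, $\overline{C_0}$ and the curve $P=0$. Our labeling ensures $p(X)\ne\bar p^j$, so we get
$$
d_j=[\,p^j=p(X)\,]\quad\text{for every } j\,.
$$
Thus there is a single pair, it is simple, and $p^1=p(X)$. By analyticity, the numbers $\pi\rho_k$ are the angles of the triangle with sides $X_kp^1_k$ on the whole component. This is (ii).

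In particular, $P$ vanishes on $Q$. Conversely, an irreducible factor of $P$ of degree at least $2$ has nonreal zeros on an open set of real lines. By (ii), it is a simple factor and defines a component of $Q$. All other factors are real linear forms. \qed

\section{Boundary points}\label{sbd}

\subsection{}

Convergence of determinants does not by itself prevent the modules from degenerating. The following estimate does.

\begin{Theorem}\label{T4}
For $N$ large, there are real bases of $E$ and $\bQ_1$ in which
$$
R=x_1\,U^{-1}\Gamma_1U+x_2\,\Gamma_2+x_3\,.
$$
Here $\Gamma_k$ is diagonal, its entries are values of $\lambda_k/\lambda_3$ at corners of $\Omega_N$, and all entries of $U$ and $U^{-1}$ have absolute value at most $1$.

Consequently, the matrices $R$ are bounded as $N\to\infty$. Any limit point $R_\infty$ has determinant $P/P(0,0,1)$ and defines a sheaf
$$
0\to\cO_{\bP^2}(-2)^D\xrightarrow{\ R_\infty\ }\cO_{\bP^2}(-1)^D\to\cF\to0
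$$
with support $P=0$ and $H^0(\cF)=H^1(\cF)=0$.
\end{Theorem}

The second paragraph follows from the first and Theorems \ref{T2} and \ref{T3}.

\subsection{}

In this section, $\Omega$ is a polygon with long sides whose nonadjacent sides are far apart. We assume that no side has two acute ends. For a tileable polygon this is automatic, since the triangles along such a side would outnumber their neighbors.

A \emph{mark} is either a side with no acute end or a corner with angle $4\pi/3$. The direction of such a corner is the one that differs from the directions of both its sides.

Along the suitably oriented boundary, the direction of the sides advances by $1$ at angles $2\pi/3$ and $5\pi/3$, and by $2$ at angles $\pi/3$ and $4\pi/3$. So the directions of consecutive marks advance by $1$ modulo $3$. There are $n_2+n_5+2n_4-n_1$ marks. If $\Omega$ is tileable, then by \eqref{deg} there are $D$ marks of each direction.

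\subsection{}

Call a white triangle \emph{outer} if it is adjacent to $B$ but not in $W$. Each mark $\sigma$ defines a functional $\phi_\sigma$ on $M_1$. In this definition and the next proof, products such as $\psi\ell$ are taken in $\bT$.
\begin{itemize}
\item For a white side, $\phi_\sigma(\psi)$ is the coefficient of $\psi$ at a triangle in the middle of the side.
\item A black side has vertices $c_0,\dots,c_n$ and outer triangles $w_1,\dots,w_n$. Up to scale, there is one functional $\eta$ supported on the $c_j$ that kills all $x^{w_j}\ell$. We set $\phi_\sigma(\psi)=\eta(\psi\ell)$.
\item For a corner, $\phi_\sigma(\psi)$ is the coefficient of $\psi\ell$ at that corner.
\end{itemize}
For cyclic polygons, these correspond to the boundary points of \cite[Section 4]{O}.

\begin{Lemma}\label{Lbd}
Let $\Omega$ be tileable and $\{i,j,k\}=\{1,2,3\}$. The functionals of direction $k$ form a basis of $\bQ_1^*$. They satisfy $\phi_\sigma R_i=\gamma_\sigma\,\phi_\sigma R_j$, where $\gamma_\sigma$ is the value of $\lambda_i/\lambda_j$ on $\sigma$.
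\end{Lemma}

\begin{proof}
The entries of $\Phi_i$ are $\lambda_i(2w-b)\bK_{wb}$. If $w$ lies along a white side, both possible tips $2w-b$ lie on that side. The relation then follows from \eqref{ratio}.

For the other marks, apply Lemma \ref{Lkey} to the bimodule $\bT$. For $\alpha\in M_0$, it shows that $(\Phi_i\alpha)\ell$ equals $\Lambda_i\beta$, with $\beta\in\bT_2$ independent of $i$, minus the terms $\lambda_i(2w-b)\bK_{wb}\alpha_b\,x^w\ell$ with $w$ outer. For a black side, $\eta$ kills the latter terms. At a corner only one of them contributes, and its tip $2w-b$ lies on the line of direction $k$ through the corner. In both cases \eqref{ratio} gives the relation.

Now let $\psi\in\bQ_1$ be killed by all functionals of direction $k$. Along a white side, the equation $\bK_1\psi=0$ is a two-term recurrence, and at an acute end it has one term. So $\psi$ vanishes along every white side of direction $k$.

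Along each black side of direction $k$, we can add outer monomials to $\psi$ so that $\psi\ell$ vanishes at all vertices of the side other than an acute end. The result $\tilde\psi$ is supported on $B+e_k$.

Consider a point $c\in W+e_k$. Inspecting the triangles at $c$, which include $c-e_k$, we see that $c$ lies in $V$, or is a nonacute vertex of a black side of direction $k$, or is a marked corner of direction $k$. In each case $\tilde\psi\ell$ vanishes at $c$. Thus $x_k^{-1}\tilde\psi\in\ker\bK_0$, and $\psi=0$.
\end{proof}

\subsection{}

Number the marks consecutively. Given two sets $I,J$ of $r$ marks each, list their elements with multiplicity in increasing order. Let $I'$ and $J'$ consist of the terms in odd and in even positions. We call this operation \emph{sorting}.

\begin{Lemma}\label{Lsort}
Suppose $\bK_1$ is onto with kernel of dimension $r$, where $\Omega$ need not be tileable. Let $\Delta_I$ be the determinant of the functionals $\phi_\sigma$, $\sigma\in I$, on $\ker\bK_1$. Then
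$$
|\Delta_I\Delta_J|\le|\Delta_{I'}\Delta_{J'}|\,.
$$
\end{Lemma}

\begin{proof}
Form a planar bipartite graph $G$. Its left vertices are the triangles of $W$ and the outer triangles. Its right vertices are the lattice vertices of $\Omega$ other than black acute corners. Its edges and weights are those of right multiplication by $\ell$. In addition, attach a pendant left vertex to the middle of each marked black side.

Each right vertex is a linear equation for functions on the left vertices. Solve the equations along each black side, starting from its nonacute ends. They uniquely determine the values at the left vertices outside $W$. So the matrix of $G$ is onto, and its kernel is identified with $\ker\bK_1$.

After rescaling, $\phi_\sigma$ is the value at a left vertex: the chosen triangle, the pendant vertex, or the outer triangle at the corner. These vertices lie on the outer face of $G$, in the order of the marks.

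Apart from the pendant vertices, $G$ is an induced subgraph of the hexagonal graph. As $\Omega$ is simply connected, no cycle of $G$ surrounds a missing vertex. By Kasteleyn's theorem, the maximal minor complementary to $I$ is, up to sign, the weighted number $Z_I$ of perfect matchings of $G\setminus I$. Hence $|\Delta_I|$ is proportional to $Z_I$.

Superimpose matchings of $G\setminus I$ and $G\setminus J$. We get doubled edges, cycles, and disjoint paths of even length that pair off the symmetric difference of $I$ and $J$. By planarity, each path joins an element of odd rank in this set to one of even rank. So it joins an element of $I'$ to one of $J'$. There is a unique way to redistribute the edges of each path that gives matchings of $G\setminus I'$ and $G\setminus J'$. This is a weight-preserving injection.
\end{proof}

\subsection{}

To prove Theorem \ref{T4}, let $I$ and $J$ be the marks of directions $1$ and $2$. They alternate along the boundary. Identify $E$ with $\bQ_1$ by $R_3$, use $\phi_i$, $i\in I$, as coordinates, and write $\phi_j=\sum U_{ji}\phi_i$ for $j\in J$. By Lemma \ref{Lbd}, $R$ has the stated form. It remains to normalize the functionals.

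Give the arrows $j\to i$ and $i\to j$ the weights
$$
|U_{ji}|=|\Delta_{I-i+j}/\Delta_I|\,,\qquad |(U^{-1})_{ij}|=|\Delta_{J-j+i}/\Delta_J|\,.
$$
The weight of a cycle of length $2n$ is a product of $2n$ minors divided by $|\Delta_I\Delta_J|^n$. The index sets of these minors cover each element of $I\cup J$ exactly $n$ times.

Whenever two of the sets have intersections with some interval that differ in size by at least $2$, sort them. This lowers the sum of the squares of the sizes of all such intersections, so the process stops. At the end, each set contains exactly one of any two consecutive elements of $I\cup J$. So there are $n$ copies of $I$ and $n$ copies of $J$. By Lemma \ref{Lsort}, the cycle has weight at most $1$.

Therefore the maximal weight $\omega_\sigma\ge1$ of a path starting at $\sigma$ is finite. The weight of an arrow $\sigma\to\sigma'$ is at most $\omega_\sigma/\omega_{\sigma'}$. Replacing $\phi_\sigma$ by $\phi_\sigma/\omega_\sigma$ makes all weights at most $1$. \qed

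\section{Correspondences and the limit sheaf}

\subsection{}

For a cyclic polygon, the curve constructed in \cite[Theorem 2]{KO} has degree $D$ and genus zero. A general curve of this kind is irreducible and nodal, and in that case we can name the limit.

\begin{Theorem}\label{T5}
Let $\Omega_\infty$ be cyclic, with no two sides on one line. Suppose that $Q$ is an irreducible rational curve of degree $D$ whose only singularities are nodes, and let $\nu:\bP^1\to Q$ be its normalization. Then every limit sheaf in Theorem \ref{T4} is isomorphic to $\nu_*\cO_{\bP^1}(-1)$. Hence, in suitable bases, the whole sequence of matrices $R$ converges.
\end{Theorem}

Fix a subsequence along which $R\to R_\infty$. The lines $L_X$, for $X$ on the $i$th side, pass through one point $o_i$ of a coordinate axis. By Lemma \ref{Lbd}, $o_i\in Q$. Each axis contains $D$ distinct such points, so they are smooth points of $Q$, and $\sum o_i$ is the divisor of $x_1x_2x_3$.

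The sheaf $\cF$ is torsion-free of rank $1$ on $Q$. For $n\in\Z^{3D}$, write $\cF[n]=\cF(-\sum n_io_i)$. We will show that all these twists inherit positivity from Lemma \ref{Lsort}, and that this is impossible if $\cF$ is invertible at a node.

\subsection{}\label{smove}

The twists come from moving the sides, as in \cite[Sections 4 and 5]{O}. All degrees and displacements below are fixed as $N\to\infty$.

A white side on the line $c_k=\kappa$ imposes the condition $a_k\ge\kappa$, and a black one imposes $a_k<\kappa$. In bounded degree, $M$ is spanned by the monomials $x^a$ that satisfy these conditions locally. They are joined by ``and'' at convex corners and by ``or'' at concave ones. Indeed, one of the $x_k$ acts bijectively on each local model, so its $\Tor$ groups vanish and Section \ref{sstable} applies. For the same reason, bounded degrees are in the stable range.

For $n\ge0$, define $M[n]$ by adding $n_i$ to the number $\kappa$ of the $i$th side. Let $\bQ[n]$ be the kernel of $\bK$ on it. Let $\delta_i$ be the basis vectors of $\Z^{3D}$. There is a natural map $M[n+\delta_i]\to M[n]$.
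\begin{itemize}
\item For a white side it is injective. Its cokernel is a row of monomials on which $\bK$ is onto, with one-dimensional kernel in each degree.
\item For a black side it is surjective. Its kernel is a row on which $\bK$ is injective, with one-dimensional cokernel in each degree.
\end{itemize}
By the snake lemma, $\bQ[n+\delta_i]_d$ is the kernel of a functional on $\bQ[n]_d$. The index of $\bK$ on $M[n]_d$ equals $Dd-|n|$.

After translation by a monomial, $M[n]_d\to M[n]_{d+1}$ is the map $\bK_1$ of another cyclic polygon, and the functionals just found are its $\phi_i$.

On a row of direction $3$, say, $x_3$ acts by zero and
$$
\bK=(\gamma x_1+x_2)\Lambda_2=\Lambda_2(t\gamma x_1+x_2)\,,
$$
where $\gamma=\lambda_1/\lambda_2$ is constant in each degree. So $\bQ[n]_d$ is mapped into $\bQ[n+\delta_i]_{d+1}$ by a two-dimensional space of linear forms. As $N\to\infty$, this space converges to the space $\mathfrak m_i$ of linear forms that vanish at $o_i$.

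\subsection{}

A basis of $\bQ_1$, multiplied by the monomials in $x_1$ and $x_2$, is a basis of $\bQ_d$. In these bases, the module structure converges to that of $\bigoplus H^0(\cF(d))$.

\begin{Lemma}\label{Llim}
Any limit of vectors in $\bQ[n]_d$ lies in $H^0(\cF[n](d))$.
\end{Lemma}

\begin{proof}
Multiplying by forms of high degree, we may assume $d$ is large. Take $r\ge\max n_i$. The module $M[(r,\dots,r)]$ is the translate of $M$ by $(x_1x_2x_3)^r$. So $\bQ[(r,\dots,r)]_d$ has codimension $3Dr$ in $\bQ_d$. Each of the $3Dr$ steps leading to it has codimension at most $1$, hence exactly $1$. Thus $\bQ[n]_d$ has codimension $|n|$.

By Section \ref{smove}, any limit of these subspaces contains $\prod\mathfrak m_i^{n_i}\cdot H^0(\cF(d-|n|))$. For large $d$, this is $H^0(\cF[n](d))$, which also has codimension $|n|$.
\end{proof}

\begin{Lemma}\label{Lsign}
Let $n\in\Z^{3D}$ with $|n|=-2$. Suppose $H^0(\cF[n])$ is two-dimensional and evaluation at each $o_i$ is nonzero on it. Let $\Delta_{ij}$ be the real minors of these evaluations. For $i<j<k<l$, the numbers
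$$
\Delta_{ij}\Delta_{kl}\,,\qquad\Delta_{ik}\Delta_{jl}\,,\qquad\Delta_{il}\Delta_{jk}
$$
are all nonnegative or all nonpositive.
\end{Lemma}

\begin{proof}
Choose $r$ with $n'=n+(r,\dots,r)\ge0$ and put $d=3r$. Then $\cF[n]\cong\cF[n'](d)$. The index gives $\dim\bQ[n']_d\ge2$ and $\dim\bQ[n'+\delta_i]_d\ge1$. By Lemma \ref{Llim}, equality holds for large $N$, and these spaces converge to the corresponding spaces of sections.

In particular, $\bK$ is onto on $M[n']_d$, so Lemma \ref{Lsort} applies. In the limit, it says that the middle product is the largest in absolute value. By the Pl\"ucker relation, it is also the sum of the other two.
\end{proof}

\subsection{}

We need two facts about the real curve $Q$; compare the winding curves of \cite{KO}. First, its nodes are real. Otherwise, the real line through a nonreal node, and all nearby lines, would have at least four nonreal intersections with $Q$. This contradicts Theorem \ref{T3}.

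Second, hyperbolicity and the open mapping theorem show that $u_3\circ\nu$ takes real values only at real points. So it has no critical points on $\R\bP^1$, and both preimages of each node are real. On each of the two arcs between these preimages, $u_3\circ\nu$ passes through zero. So each arc contains one of the points $z_i=\nu^{-1}(o_i)$.

\subsection{}

If $\cF$ is invertible at no node, then it is the direct image of a line bundle on $\bP^1$. Since $\cF$ has no cohomology, this bundle is $\cO(-1)$.

Suppose instead that $\cF$ is invertible at exactly $g\ge1$ nodes, with preimages $a_s,b_s$. Then $D\ge3$. Choose a real coordinate on $\bP^1$ in which all $a_s,b_s,z_i$ are finite. For $|n|=-2$, the sections of $\cF[n]$ are the polynomials $F$ of degree at most $g+1$ with
\begin{equation}\label{glue}
F(a_s)=\mu_s(n)\,F(b_s)\,,\qquad
\mu_s(n)=\mu_s\prod_i\Big(\frac{b_s-z_i}{a_s-z_i}\Big)^{n_i}\,,\quad \mu_s\in\R^*\,.
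\end{equation}

Let $v_s\in\R^{3D}$ have entries $\log|(b_s-z_i)/(a_s-z_i)|$. Modulo constant vectors, the $v_s$ are nonzero and pairwise nonproportional. To see this, consider a nontrivial combination of at most two of the functions $\log|(b_s-z)/(a_s-z)|$. It has at most four singular points on $\R\bP^1$, and its differential has at most two zeros. So it takes each value at most six times, whereas $3D\ge9$.

Choose $\xi\in\R^{3D}$ with $|\xi|=0$ that is orthogonal to $v_1$ and to no other $v_s$. Let $n$ go to infinity at bounded distance from the ray through $\xi$, with $|n|=-2$. Along a subsequence, $\mu_1(n)$ has a finite nonzero limit, and every other $\mu_s(n)$ tends to $0$ or $\infty$.

The limiting conditions \eqref{glue} are independent. Their solutions are a fixed polynomial, nonzero at all $z_i$, times a pencil of quadratics. Now change the coordinate so that $a_1=\infty$ and $b_1=0$. The pencil is spanned by $z$ and $1+\mu z^2$ for some $\mu\in\R^*$, and its minors are
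$$
\Delta_{ij}=(z_i-z_j)(1-\mu z_iz_j)\,.
$$
Lemma \ref{Lsign} applies to all but finitely many terms of the sequence, so its conclusion holds for these minors. By adding a fixed vector to the sequence, we may multiply $\mu$ by any product of ratios $z_i/z_j$.

Taking $\mu$ small, we see that the conclusion holds for the factors $z_i-z_j$ alone. It therefore holds for the factors $1-\mu z_iz_j$ alone, for every available $\mu$.

The $z_i$ take both signs, so we can make $\mu$ positive. Choose four of the $z_i$ of the same sign, with absolute values $y_1<y_2<y_3<y_4$. Multiplying $\mu$ by a power of $y_3/y_2$, we can arrange that
$$
\max(y_1y_4,\,y_2y_3)<1/\mu<y_3y_4\,,
$$
because the ratio of the two bounds exceeds $y_3/y_2$. Then
$$
(1-\mu y_1y_2)(1-\mu y_3y_4)<0<(1-\mu y_1y_4)(1-\mu y_2y_3)\,.
$$
This contradiction proves Theorem \ref{T5}. \qed

\section{Outlook}

\subsection{}

Outside the hypotheses of Theorem \ref{T5}, we have determined the support of the limit sheaves and shown that they have no cohomology. We have not proved that the limit is unique. We expect it to be the direct image of $\cO(-1)$ from the normalization whenever $P$ is reduced.

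\subsection{}

Theorems \ref{T1} and \ref{T2} allow holes, but Lemma \ref{Lsort} uses that all marks lie on one boundary component. With holes, the curve $Q$ may have positive genus. It would be interesting to know which points of its Jacobian then occur as limits.

\begin{thebibliography}{99}

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
\emph{Geometry of algebraic curves}, vol.~I, Springer, 1985.

\bibitem{ADPZ}
K.~Astala, E.~Duse, I.~Prause, X.~Zhong,
\emph{Dimer models and conformal structures}, \texttt{arXiv:2004.02616}.

\bibitem{ABG}
M.~Atiyah, R.~Bott, L.~G{\aa}rding,
\emph{Lacunas for hyperbolic differential operators with constant coefficients I},
Acta Math.\ \textbf{124} (1970), 109--189.

\bibitem{BGG}
A.~Borodin, V.~Gorin, A.~Guionnet,
\emph{Gaussian asymptotics of discrete $\beta$-ensembles},
Publ.\ Math.\ IH\'ES \textbf{125} (2017), 1--78.

\bibitem{CKP}
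H.~Cohn, R.~Kenyon, J.~Propp,
\emph{A variational principle for domino tilings},
J.\ Amer.\ Math.\ Soc.\ \textbf{14} (2001), 297--346.

\bibitem{DS}
D.~De Silva, O.~Savin,
\emph{Minimizers of convex functionals arising in random surfaces},
Duke Math.\ J.\ \textbf{151} (2010), 487--532.

\bibitem{GH}
V.~Gorin, J.~Huang,
\emph{Dynamical loop equation}, \texttt{arXiv:2205.15785}.

\bibitem{He}
O.~Hein\"avaara,
\emph{Tracial joint spectral measures}, Invent.\ Math.\ (2025).

\bibitem{Hu}
J.~Huang,
\emph{Height fluctuation for lozenge tilings of polygons}, \texttt{arXiv:2609.04789}.

\bibitem{Kas}
P.~Kasteleyn,
\emph{Graph theory and crystal physics},
Graph Theory and Theoretical Physics, 43--110, Academic Press, 1967.

\bibitem{KO}
R.~Kenyon, A.~Okounkov,
\emph{Limit shapes and the complex Burgers equation},
Acta Math.\ \textbf{199} (2007), 263--302.

\bibitem{Lam}
T.~Lam,
\emph{Dimers, webs, and positroids}, \texttt{arXiv:1404.3317}.

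\bibitem{MPT}
A.~Morales, I.~Pak, M.~Tassy,
\emph{Asymptotics for the number of standard tableaux of skew shape and for weighted lozenge tilings},
\texttt{arXiv:1805.00992}.

\bibitem{Nek}
N.~Nekrasov,
\emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger equations and $qq$-characters},
J.\ High Energy Phys.\ 2016, no.~3, 181.

\bibitem{O}
A.~Okounkov,
\emph{Noncommutative geometry of random surfaces},
\texttt{arXiv:0907.2322}; Funct.\ Anal.\ Appl.\ \textbf{58} (2024), 65--79.

\bibitem{OR}
A.~Okounkov, E.~Rains,
\emph{Noncommutative geometry and Painlev\'e equations}, \texttt{arXiv:1404.5938}.

\bibitem{Ra}
E.~Rains,
\emph{The birational geometry of noncommutative surfaces}, \texttt{arXiv:1907.11301}.

\bibitem{Sk}
M.~Skandera,
\emph{Inequalities in products of minors of totally nonnegative matrices},
J.\ Algebraic Combin.\ \textbf{20} (2004), 195--211.

\end{thebibliography}
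\end{document}
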